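\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\tilde\Delta}
\makeatletter
\newcommand*{\runinsubsection}{\@startsection{subsection}{2}{\z@}%
  {-2.5ex\@plus -1ex \@minus -.2ex}{-1em}{\normalfont\large\bfseries}}
\makeatother

\begin{document}

\title{A short proof of macroscopic self-similarity for the parabolic-elliptic Keller-Segel system in dimensions $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Chabi and Souplet proved that, for $3\le n\le 9$, a radially decreasing blow-up solution of the parabolic-elliptic Keller-Segel system with finite mass, in a ball or in $\R^n$, is equivalent to a nonflat backward self-similar solution as $(x,t)\to(0,T)$. We give a short proof of this theorem, including the two-sided space-time estimate and the final profile $L|x|^{-2}$ with $L>0$. It rests on one observation: the function
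$$t\mapsto (T-t)\,u(0,t)$$
is monotone near $T$. Since a radial solution is determined by its values at $x=0$, this gives both the type~I rate and the uniqueness of the blow-up limit. Beyond local well-posedness, we use only maximum principles, parabolic estimates and the zero number. We need no prior information on self-similar profiles, no a priori lower bound away from the origin, and no backward uniqueness. The extension to type~I solutions in all dimensions $n\ge3$ is also recovered; backward uniqueness enters there in a single case, which requires infinite mass.
\end{abstract}

\section{Introduction}

Fix $n\ge3$ and $R\in(0,\infty]$, and set $\Omega=B_R\subset\R^n$, with the convention $B_\infty=\R^n$. This note is about the blow-up of radial solutions to the Keller-Segel system
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\[1mm]
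0=\Delta v+u, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u-u\,\partial_\nu v=0,\quad v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The third line is void if $R=\infty$. Throughout, the data are such that
\begin{equation}\label{data}
0\le u_0\in L^\infty(\Omega)\quad\hbox{and}\quad u_0 \hbox{ is a nonincreasing function of } |x|.
\end{equation}

One may think of $u$ as the density of cells climbing the gradient of a signal $v$ that they emit, or as the density of a self-gravitating cloud; see \cite{BilerBook} for both interpretations. We write $(u,v)$ for the maximal classical solution and $T$ for its lifespan. Large data lead to $T<\infty$, in which case $\|u(t)\|_\infty\to\infty$ as $t\to T$. Blow-up is of \emph{type~I} if $(T-t)\|u(t)\|_\infty$ stays bounded.

The description of the singularity has been built up in several steps. In the whole space, Mizoguchi and Senba \cite{MS} obtained the type~I rate for $3\le n\le 9$. Giga, Mizoguchi and Senba \cite{GMS} showed that type~I solutions approach a self-similar solution in the regions $|x|\le K\sqrt{T-t}$. Guerra and Peletier \cite{GP} had earlier treated a class of solutions in a ball. Outside these regions, Souplet and Winkler \cite{SW} proved $u\le C|x|^{-2}$, and Bai and Zhou \cite{BZ} proved that $|x|^2u(x,T)$ has a limit at the origin, possibly zero. Chabi and Souplet \cite{CS} then established self-similar behavior in a full neighborhood of $(0,T)$. For $\Omega=\R^n$, Xiong, Zhou and Mu \cite{XZM} have recently reached this conclusion by a second route, within a broader study of nonlinear sensitivities. Our purpose is to give a simpler proof than either, valid in both geometries.

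We need some notation. The blow-up set $B(u_0)$ consists of the points $x_0\in\overline\Omega$ such that $u$ is unbounded in every neighborhood of $(x_0,T)$. The final profile is $u(x,T):=\lim_{t\to T}u(x,t)$. Backward self-similar solutions of the system (see \cite{BCKSV,HMV}) have densities $(T-t)^{-1}U(|x|/\sqrt{T-t})$ with $U\in\mathcal S$. Here $\mathcal S$ is the set of functions $U=n\Psi+y\Psi'$, where $\Psi\in C^2([0,\infty))$ is a positive solution of
\begin{equation}\label{profile}
\Psi''+\Big(\frac{n+1}{y}-\frac y2\Big)\Psi'-\Psi+(n\Psi+y\Psi')\Psi=0,\quad y>0,\qquad \Psi'(0)=0.
\end{equation}
The element $U\equiv1$ is called flat. No property of $\mathcal S$ other than its definition will be used.

\section{Main results}

\subsection{Macroscopic blow-up behavior in dimensions $3\le n\le 9$}

The result to be proved is the main theorem of Chabi and Souplet \cite[Theorem~2.1]{CS}. Put $R_0=R$ if $R<\infty$ and $R_0=1$ if $R=\infty$.

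\begin{theo}\label{main}
Suppose that $3\le n\le 9$, that $u_0\in L^1(\Omega)$ satisfies \eqref{data}, and that $T<\infty$.
\begin{itemize}
\item[(i)] For some profile $U\in\mathcal S\setminus\{1\}$,
$$u(x,t)=\frac{1+o(1)}{T-t}\,U\Big(\frac{|x|}{\sqrt{T-t}}\Big)\qquad\hbox{as }(x,t)\to(0,T).$$
\item[(ii)] For some constants $C_1,C_2>0$,
$$C_1\le (T-t+|x|^2)\,u(x,t)\le C_2\qquad\hbox{in } B_{R_0}\times[T/2,T).$$
\item[(iii)] The limit $L=\lim_{x\to0}|x|^2u(x,T)$ exists, and $0<L<\infty$.
\end{itemize}
\end{theo}

\subsection{Extension to type I solutions, and monotonicity at the origin}

The same proof yields \cite[Theorem~2.2]{CS}, which allows any $n\ge3$ and infinite mass. Its standing assumption is
\begin{equation}\label{H}
u_0 \hbox{ satisfies \eqref{data}},\qquad T<\infty,\qquad B(u_0)\ne\R^n.
\end{equation}
The last condition is automatic if $u_0\in L^1(\Omega)$ (see Section~\ref{secprelim}), and in particular if $R<\infty$.

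\begin{theo}\label{mainI}
If \eqref{H} holds and blow-up is of type~I, then assertions (i)--(iii) of Theorem~\ref{main} hold.
\end{theo}

The key to the proof is the following fact, which involves no assumption on the blow-up rate.

\begin{prop}\label{mono}
If \eqref{H} holds, then $(T-t)u(0,t)$ is a monotone function of $t$ on some interval $[t_1,T)$.
\end{prop}

It also leads to a quick proof of the type~I estimate of \cite{MS} and \cite[Proposition~2.3]{CS}, which reduces Theorem~\ref{main} to Theorem~\ref{mainI}.

\begin{prop}\label{typeI}
If \eqref{H} holds and $3\le n\le 9$, then blow-up is of type~I.
\end{prop}

\section{Remarks and discussion}

In this section and the next, $w$ is the averaged mass defined in \eqref{defw}, and
\begin{equation}\label{defZ}
Z=2w+rw_r-2(T-t)w_t
\end{equation}
is the derivative at $\lambda=1$ of $\lambda^2w(\lambda r,T+\lambda^2(t-T))$.

\begin{rem}{\bf (The proof of Chabi and Souplet)}
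In \cite{CS}, convergence in the regions $|x|\le K\sqrt{T-t}$ is obtained by comparison with a continuum of solutions of \eqref{profile}. This relies on the analysis of that equation in \cite{GMS}, in particular on the existence of $\lim_{y\to\infty}y^2\Psi(y)$ and on its injective dependence on $\Psi(0)$. The convergence is then carried to time $T$ by means of an estimate $|u_t|\le C|x|^{-4}$. The type~I rate comes from a separate study of the zeros of $w_t$, which in $\R^n$ uses backward uniqueness and a decay lemma for steady states. None of these steps appears in our proof of Theorem~\ref{main}.
\end{rem}

\begin{rem}{\bf (The proof of Xiong, Zhou and Mu)}
The closest work to ours is \cite{XZM}, and two of our devices are already there: the zero number of $Z$, and the rescaling of $w$ about $(0,T)$ with the final time included. As outlined in the introduction of that paper, $Z$ is used \emph{at time $T$}, to show that $r^2w(r,T)$ is monotone near $r=0$. The blow-up limit is then identified from its final trace by backward uniqueness. Positivity of the trace comes from an a priori lower bound, proved beforehand by doubling, rescaling and comparison.

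We use $Z$ \emph{on the axis $r=0$} instead, and this is the source of the simplification. The axis values identify the limit without backward uniqueness. They are positive, so the strong maximum principle replaces the lower bound. They also provide the times at which to rescale in the type~I argument. On the other hand, \cite{XZM} contains results that we do not attempt, such as the final profile of type~II solutions; it does not treat the ball.
\end{rem}

\begin{rem}{\bf (Other borrowed ideas)}
Lemma~\ref{upper} is due to Souplet and Winkler \cite{SW}, who adapted the method of Friedman and McLeod \cite{FM}. We include their argument, written for a quotient that shortens the computation. Lemma~\ref{axis} is a form of \cite[Lemma~9.3]{CS}, with the same proof. Excluding type~II blow-up by counting intersections with the singular steady state is the strategy of Matano and Merle \cite{MM}, followed in \cite{CFG,MS,CS}. Lemma~\ref{spiral} is a classical phase plane argument (cf.\ \cite{JL} and \cite[Lemma~2.4]{MS}). Backward uniqueness was brought to this problem in \cite{MS}. Finally, deducing the shape of a singularity from the uniqueness of its blow-up limit is familiar in geometric flows; see for instance \cite{ChS}.
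\end{rem}

\section{Ideas of proofs}

\runinsubsection{Proposition~\ref{mono}.}
By scale invariance, $Z$ solves the linearized equation. If it has a fixed sign at some radius $\rho$ for $t$ near $T$, then its zeros in $[0,\rho]$ are eventually simple. A zero at $r=0$ is never simple, and $Z(0,t)$ is a multiple of the derivative of $(T-t)u(0,t)$. A suitable $\rho$ exists as soon as $r^2w(r,T)$ is nonconstant; the remaining case is handled directly.

\runinsubsection{Theorems~\ref{main}--\ref{mainI}.}
The upper bound of \cite{SW} makes the rescalings of $w$ about $(0,T)$ precompact, up to and including the final time, away from the singular point. By Proposition~\ref{mono}, all limits agree on the axis. So there is only one limit, and it is self-similar. Its density is positive on the compact arc $r^2+|\tau|=1$, $\tau\le0$, and convergence on this arc contains the three assertions.

\runinsubsection{Proposition~\ref{typeI}.}
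If $(T-t)u(0,t)$ increases to infinity, there are time intervals on which $u(0,t)$ is almost constant at its own scale. Rescaling there produces a solution that is constant on the axis, hence stationary. For $n\le9$ it crosses the singular steady state infinitely often, which the zero number forbids.

\medskip
Section~\ref{secprelim} sets up the equation for $w$ and the tools. The theorems are deduced from the two propositions in Section~\ref{secmacro}, and the propositions are proved in Sections~\ref{secmono} and~\ref{sectypeI}. The appendix contains a proof of radial monotonicity and the two additions needed for infinite mass.

\section{Preliminaries: averaged mass and zero number}\label{secprelim}

From the local theory (see \cite{BN}, \cite[Proposition~3.1]{SW}, and the summary in \cite[Section~5]{CS}) we take the following facts. The solution is radial and classical in $\overline\Omega\times(0,T)$. The density $u$ is nonnegative, bounded on $\Omega\times(0,T')$ for each $T'<T$, and tends to $u_0$ in $L^1_{loc}(\overline\Omega)$ as $t\to0$. Its integral is conserved when finite.

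Let $I=[0,R]$, or $I=[0,\infty)$ if $R=\infty$. With $r=|x|$, define
\begin{equation}\label{defw}
w(r,t)=r^{-n}\int_0^r s^{n-1}u(s,t)\,ds,\qquad m(t)=w(0,t)=\frac{u(0,t)}n .
\end{equation}
Then $u=nw+rw_r$ and $v_r=-rw$. Integrating the first equation of \eqref{KS} over $B_r$ gives $w_t=u_r/r+uw$, that is,
\begin{equation}\label{eqw}
w_t=\tD w+(nw+rw_r)\,w,\qquad \tD:=\partial_r^2+\frac{n+1}{r}\,\partial_r .
\end{equation}
If $R<\infty$, the no-flux condition says that $w(R,t)$ is constant. We regard functions of $r$ as radial functions of $\xi\in\R^{n+2}$, so that $\tD$ is the Laplacian, and smoothness at $r=0$ is understood in this sense. Equation \eqref{eqw} is invariant under $w\mapsto\lambda^2w(\lambda r,t_0+\lambda^2t)$.

We may read \eqref{eqw} as a linear equation with drift $w\xi$ and potential $nw$. The $L^q$ and Schauder estimates \cite{Lieb} therefore turn a bound for a solution on a space-time cylinder into bounds for all its derivatives on any smaller cylinder with the same top. This also holds up to $r=R$, where $w$ is constant. These bounds are what we mean by \emph{parabolic estimates}.

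For data satisfying \eqref{data}, we have
\begin{equation}\label{wr}
w_r\le0,\qquad\hbox{hence}\qquad 0\le u\le nw\le nm(t)=\|u(t)\|_\infty .
\end{equation}
This is known, and a short proof is given in Section~\ref{appmono}. If $u_0\in L^1(\Omega)$, conservation of mass gives $w\le Cr^{-n}$, so that $B(u_0)\subset\{0\}$.

\emph{From now on we assume \eqref{H}.} Then
\begin{equation}\label{away}
w\le C(1+r^{-n}),\qquad 0<r<R,\quad 0<t<T.
\end{equation}
We have just seen this for finite mass; for infinite mass see Section~\ref{appinf}. Also, \eqref{eqw} and \eqref{wr} give $m'\le nm^2$, and $m(t)\to\infty$ as $t\to T$. Therefore
\begin{equation}\label{lowm}
(T-t)\,m(t)\ge 1/n,\qquad 0<t<T.
\end{equation}

\begin{lem}\label{pos}
The functions $w$ and $u$ extend to smooth positive functions on
$$D:=\big(I\times(0,T]\big)\setminus\{(0,T)\}.$$
\end{lem}

\begin{proof}
Smoothness follows from \eqref{away} and parabolic estimates. Applying $n+r\partial_r$ to \eqref{eqw} shows that, for any smooth solution $w$, the function $u=nw+rw_r$ satisfies
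\begin{equation}\label{equ}
u_t=u_{rr}+\Big(\frac{n-1}r+rw\Big)u_r+u^2 .
\end{equation}
By the strong maximum principle, a zero of $u$ at a point of $D$ with $r<R$ would force $u\equiv0$ at all earlier times, contrary to \eqref{lowm}. At a zero with $r=R$ we would have $u_r=-Rwu=0$, contrary to Hopf's lemma. So $w\ge u/n>0$.
\end{proof}

The one further tool is the Sturm theorem of Angenent \cite{Ang} and Chen and Pol\'a\v cik \cite{CP}, for equations of the form
\begin{equation}\label{lin}
z_t=\tD z+\beta\, rz_r+\gamma z .
\end{equation}
The version below is contained in \cite[Theorems~A and~1.4]{Lou}. (For $a=0$, the drift is first removed by multiplying $z$ by $\exp\big(\frac12\int_0^r s\beta(s,t)\,ds\big)$.)

\begin{theo}\label{sturm}
Let $z,\beta,\gamma$ be smooth on $[a,\rho]\times[t',t'']$ and satisfy \eqref{lin}. Assume one of the following:
\begin{itemize}
\item $a=0$, and $z(\rho,t)\ne0$ for all $t$;
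\item $a>0$, $z(a,t)\ne0$ for all $t$, and $z(\rho,t)$ vanishes either for all $t$ or for no $t$.
\end{itemize}
Then the number of zeros of $z(\cdot,t)$ in $[a,\rho]$ is finite and nonincreasing for $t\in(t',t'')$. It drops strictly across every time at which there is a multiple zero, that is, a point of $[a,\rho]$ where $z=z_r=0$.
\end{theo}

Note that a zero at $r=0$ is always multiple. Note also that the difference $z=W_1-W_2$ of two solutions of \eqref{eqw} solves \eqref{lin}, with $\beta=W_2$ and $\gamma=nW_1+r\partial_rW_1+nW_2$.

\begin{lem}\label{axis}
Let $J$ be an open interval. Two smooth solutions of \eqref{eqw} on $[0,\infty)\times J$ that agree on $\{0\}\times J$ are equal.
\end{lem}

\begin{proof}
Otherwise their difference has no zero on some segment $\{\rho\}\times[t',t'']$, but has a multiple zero at $r=0$ at every time. By Theorem~\ref{sturm}, its finite number of zeros in $[0,\rho]$ would drop infinitely often.
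\end{proof}

\section{Macroscopic blow-up behavior: Proof of Theorems~\ref{main}--\ref{mainI}}\label{secmacro}

We first recall the upper bound of \cite{SW}.

\begin{lem}\label{upper}
Let $0<\rho<R$. There are $\eps>0$ and $t_0\in(0,T)$ such that
\begin{equation}\label{up}
\frac1{w(r,t)}\ge\frac1{m(t)}+\frac{\eps r^2}2,\qquad 0\le r\le\rho,\quad t_0\le t<T.
\end{equation}
\end{lem}

\begin{proof}
The function $p=r^{-1}(1/w)_r$ is smooth and nonnegative on $D$. Since $w_r=-rw^2p$ and $\tD(1/w)=rp_r+(n+2)p$, equation \eqref{eqw} becomes
$$(1/w)_t=rp_r+(n+2)p-n+r^2w\,p(1-2p).$$
Applying $r^{-1}\partial_r$, we obtain
\begin{equation}\label{eqp}
p_t=p_{rr}+\frac{n+3}r\,p_r+(1-4p)\,rw\,p_r+(1-2p)(2-r^2wp)\,wp,
\end{equation}
where the first two terms on the right form the radial Laplacian of $\R^{n+4}$.

As $m(t)\to\infty$ while $w(\rho,t)$ stays bounded, there is $t_0$ with $p(\cdot,t_0)\not\equiv0$. By the strong maximum principle, $p>0$ at all points of $D$ with $r<R$ and $t\ge t_0$. So we can choose $\eps\in(0,1/2)$ such that $p>\eps$ on the compact set
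$$\big([0,\rho]\times\{t_0\}\big)\cup\big(\{\rho\}\times[t_0,T]\big).$$

Suppose that $p$ takes the value $\eps$ in $[0,\rho]\times[t_0,T)$, for the first time at $(r_*,t_*)$. Then $r_*<\rho$, $t_*>t_0$, and $p(\cdot,t_*)\ge\eps$ on $[0,\rho]$. Integrating in $r$ gives \eqref{up} at time $t_*$, and in particular $r^2wp<2$ at $(r_*,t_*)$. At this point the last term of \eqref{eqp} is thus positive, the Laplacian is nonnegative, $p_r=0$ and $p_t\le0$. This is impossible. Hence $p>\eps$ in $[0,\rho]\times[t_0,T)$, and \eqref{up} follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainI}]
{\bf Step 1.} {\it The blow-up limit.}
By Proposition~\ref{mono}, the type~I assumption and \eqref{lowm}, the limit
$$\ell=\lim_{t\to T}\,(T-t)\,m(t)$$
exists in $(0,\infty)$. For small $\lambda>0$ put
$$w_\lambda(r,\tau)=\lambda^2w(\lambda r,T+\lambda^2\tau),\qquad u_\lambda=nw_\lambda+r\partial_rw_\lambda=\lambda^2u(\lambda r,T+\lambda^2\tau).$$
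By Lemma~\ref{upper}, $0\le w_\lambda\le C(r^2+|\tau|)^{-1}$ on sets which, as $\lambda\to0$, exhaust
$$Q:=\big([0,\infty)\times(-\infty,0]\big)\setminus\{(0,0)\}.$$
By parabolic estimates, every sequence $\lambda_j\to0$ has a subsequence along which $w_\lambda$ converges to a solution $W$ of \eqref{eqw}. The convergence holds with all derivatives on compact subsets of $Q$, including those that meet $\{\tau=0\}$.

Each such limit satisfies $W(0,\tau)=\ell/|\tau|$ for $\tau<0$. By Lemma~\ref{axis}, any two limits agree for $\tau<0$, hence on $Q$ by continuity. So the whole family $w_\lambda$ converges to a single $W$. Letting $\lambda\to0$ in $w_{\lambda\mu}(r,\tau)=\mu^2w_\lambda(\mu r,\mu^2\tau)$, we find
\begin{equation}\label{ss}
W(r,\tau)=\mu^2W(\mu r,\mu^2\tau)\qquad\hbox{for all }\mu>0.
\end{equation}

\smallskip
{\bf Step 2.} {\it The profile.}
The function $V=nW+rW_r=\lim u_\lambda$ is nonnegative and satisfies \eqref{equ} with $W$ in place of $w$. Since $V(0,\tau)=n\ell/|\tau|>0$, the strong maximum principle gives $V>0$ on all of $Q$, as in Lemma~\ref{pos}. In particular,
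$$L:=V(1,0)>0.$$
Set $\Psi=W(\cdot,-1)$ and $U=V(\cdot,-1)=n\Psi+y\Psi'$. By \eqref{ss} and \eqref{eqw}, $\Psi$ solves \eqref{profile}, and $\Psi\ge U/n>0$ by \eqref{wr}. Thus $U\in\mathcal S$. Moreover, \eqref{ss} gives
\begin{equation}\label{formV}
V(r,\tau)=|\tau|^{-1}U\big(r/\sqrt{|\tau|}\big)\quad(\tau<0),\qquad V(r,0)=Lr^{-2}.
\end{equation}
Also $y^2U(y)=V(1,-y^{-2})\to L$ as $y\to\infty$, so $U\not\equiv1$.

\smallskip
{\bf Step 3.} {\it Conclusion.}
On the compact arc $\Sigma=\{(r,\tau)\in Q:\ r^2+|\tau|=1\}$, we have $u_\lambda\to V$ uniformly and $\min_\Sigma V>0$. Given $(x,t)\ne(0,T)$ with $t\le T$, take
$$\lambda=(T-t+|x|^2)^{1/2},\qquad P=\big(|x|/\lambda,\ (t-T)/\lambda^2\big)\in\Sigma.$$
Then
$$\frac{u(x,t)}{V(|x|,t-T)}=\frac{u_\lambda(P)}{V(P)}\longrightarrow1\qquad\hbox{as }(x,t)\to(0,T).$$
In view of \eqref{formV}, this is assertion (i) for $t<T$ and assertion (iii) for $t=T$. Finally, $(T-t+|x|^2)u(x,t)=u_\lambda(P)$ lies between two positive constants when $\lambda$ is small. By Lemma~\ref{pos}, the same is true on the remaining compact part of $\overline B_{R_0}\times[T/2,T]$. This proves (ii).
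\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finite mass implies \eqref{H}, as noted after \eqref{wr}. Apply Proposition~\ref{typeI} and Theorem~\ref{mainI}.
\end{proof}

\section{Monotonicity at the origin: Proof of Proposition~\ref{mono}}\label{secmono}

Differentiating the rescaled solutions with respect to $\lambda$, we see that the function $Z$ in \eqref{defZ}, which is smooth on $D$, satisfies
\begin{equation}\label{eqZ}
Z_t=\tD Z+rw\,Z_r+(nw+u)\,Z.
\end{equation}
Its values on the axis and at the final time are
\begin{equation}\label{traces}
Z(0,t)=-2\,\frac{d}{dt}\big[(T-t)m(t)\big],\qquad Z(r,T)=\frac{h'(r)}r,\quad\hbox{where } h(r):=r^2w(r,T)>0.
\end{equation}
For $w=cr^{-2}$, the right-hand side of \eqref{eqw} equals $(n-2)c(c-2)r^{-4}$. So $2r^{-2}$ is a steady state, and
$$z:=w-2r^{-2}$$
solves an equation of the form \eqref{lin} for $r>0$. We set aside the case
\begin{equation}\label{E}
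R=\infty\quad\hbox{and}\quad h\hbox{ is constant}.
\end{equation}
It cannot occur if the mass is finite, since then $0<h\le Cr^{2-n}$. For infinite mass, we show in Section~\ref{appinf} that \eqref{E} makes $(T-t)m(t)$ constant near $T$, so that Propositions~\ref{mono} and~\ref{typeI} hold trivially. Proposition~\ref{mono} therefore follows from \eqref{traces} and the next lemma.

\begin{lem}\label{key}
If \eqref{E} fails, there are $\rho>0$, $t_1\in(0,T)$ and $N\in\mathbb N$ such that, for all $t\in[t_1,T)$,
$$Z(0,t)\ne0\qquad\hbox{and}\qquad z(\cdot,t)\hbox{ has at most $N$ zeros in }(0,\rho].$$
\end{lem}

\begin{proof}
We first choose $\rho$ and a time $t_0<T$.

\emph{Case 1: $h$ is nonconstant.} Pick $\rho\in(0,R)$ with $h'(\rho)\ne0$ and $h(\rho)\ne2$. By continuity, neither $Z$ nor $z$ vanishes on $\{\rho\}\times[t_0,T]$ if $t_0$ is close to $T$.

\emph{Case 2: $h\equiv c>0$ and $R<\infty$.} Evaluating \eqref{eqw} at $(R,T)$, where $w_t=0$, gives $c=2$. As $w(R,\cdot)$ is constant, it follows that
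$$z(R,t)=0\qquad\hbox{and}\qquad Z(R,t)=Rz_r(R,t),\qquad 0<t<T.$$
We take $\rho=R$ and $t_0=T/2$.

In both cases, for each $t''<T$ we have $z<0$ on $(0,a]\times[t_0,t'']$ if $a$ is small, and Theorem~\ref{sturm} applies to $z$ on $[a,\rho]\times[t_0,t'']$. So the number of zeros of $z(\cdot,t)$ in $(0,\rho]$ is finite and nonincreasing on $(t_0,T)$. It is eventually constant, and from then on all these zeros are simple. In Case~2, this shows that $Z(R,t)\ne0$ for $t<T$ close to $T$.

Thus, in both cases, $Z(\rho,t)\ne0$ for $t<T$ close to $T$. By Theorem~\ref{sturm} applied to \eqref{eqZ}, the zeros of $Z(\cdot,t)$ in $[0,\rho]$ are also eventually simple. In particular, $r=0$ is not one of them.
\end{proof}

\section{Type I blow-up: Proof of Proposition~\ref{typeI}}\label{sectypeI}

The restriction on the dimension is used only in the following lemma.

\begin{lem}\label{spiral}
Let $3\le n\le9$, and let $W$ be a smooth steady state of \eqref{eqw} on $[0,\infty)$ with $W(0)=1$. Then $r^2W-2$ changes sign infinitely often.
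\end{lem}

\begin{proof}
The function $V=nW+rW'$ satisfies $V'=-rWV$ and $V(0)=n$, so it is positive. Define $\psi(s)$ by $r^2V=2(n-2)e^{\psi}$, where $s=\log r$. Then $\dot\psi=2-r^2W$ and $\ddot\psi=(n-2)r^2W-r^2V$, that is,
$$\ddot\psi+(n-2)\dot\psi+2(n-2)(e^\psi-1)=0.$$
The energy $\frac12\dot\psi^2+2(n-2)(e^\psi-\psi)$ is coercive and has derivative $-(n-2)\dot\psi^2$. By LaSalle's principle, $(\psi,\dot\psi)\to(0,0)$ as $s\to\infty$. The orbit is not the equilibrium itself, because $\dot\psi\to2$ as $s\to-\infty$. The linearization at the equilibrium has discriminant $(n-2)(n-10)<0$. Hence the orbit spirals, and $\dot\psi$ changes sign infinitely often.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{typeI}]
We may assume that \eqref{E} fails; let $\rho,t_1,N$ be given by Lemma~\ref{key}. Suppose that blow-up is not of type~I. Then the monotone function $(T-t)m(t)$ increases to infinity on $[t_1,T)$. So $g=1/m$, extended by $g(T)=0$, is continuous and decreasing on $[t_1,T]$, and $g(t)=o(T-t)$.

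For $\delta\in(0,1)$, let $t_\delta$ minimize $g(t)-\delta(T-t)$ over $[t_1,T]$. The minimum is negative, so $t_\delta<T$ and
$$\lambda^2:=g(t_\delta)<\delta(T-t_\delta).$$
In particular $\lambda\to0$ as $\delta\to0$. For $0\le\tau<1/\delta$ we have $t_\delta+\lambda^2\tau<T$. The minimality of $t_\delta$ and the monotonicity of $g$ give
$$\lambda^2(1-\delta\tau)\le g(t_\delta+\lambda^2\tau)\le\lambda^2.$$
Therefore the solutions $w^\delta(r,\tau)=\lambda^2w(\lambda r,t_\delta+\lambda^2\tau)$ of \eqref{eqw} satisfy
$$0\le w^\delta(r,\tau)\le w^\delta(0,\tau),\qquad 1\le w^\delta(0,\tau)\le(1-\delta\tau)^{-1}.$$
By parabolic estimates, along a sequence $\delta\to0$ they converge locally smoothly on $[0,\infty)\times(0,\infty)$ to a solution $W$ with $W(0,\tau)\equiv1$. By Lemma~\ref{axis}, $W$ equals each of its forward time translates, so it is a steady state.

By Lemma~\ref{spiral}, there are $N+2$ radii at which $r^2W-2$ takes strictly alternating signs. For small $\delta$ in our sequence, these radii lie in $(0,\rho/\lambda)$, and the function
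$$r^2w^\delta(r,1)-2=(\lambda r)^2\,z(\lambda r,t_\delta+\lambda^2)$$
takes the same signs at them. Thus $z(\cdot,t_\delta+\lambda^2)$ has at least $N+1$ zeros in $(0,\rho)$, contrary to Lemma~\ref{key}.
\end{proof}

\section{Appendix. Radial monotonicity and infinite mass}

\subsection{Proof of \eqref{wr}}\label{appmono}

We use the classical device of doubling the space variable. Fix $T'<T$. By \eqref{data}, the function $w_0(r)=\int_0^1\sigma^{n-1}u_0(\sigma r)\,d\sigma$ extends to a continuous nonincreasing function on $I$, and $w(r,t)\to w_0(r)$ as $t\to0$ for each $r>0$. Both $w$ and $w_t-\tD w=uw$ are bounded for $0<t\le T'$. By Duhamel's formula, $w$ differs by $O(t)$ from the solution of the heat equation with the same initial and boundary values. Hence $w$ is continuous on $I\times[0,T']$.

Let $A$ be the supremum of $w$ on this set, and let $K=2(n+2)+2A+2nA+1$. For $\eps>0$ put
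$$\theta(s,t)=\eps e^{Kt}(1+s^2),\qquad F(r,s,t)=w(s,t)-w(r,t)-\theta(s,t),\qquad r,s\in I,\quad r\le s.$$
We have $F<0$ if $t=0$, if $r=s$, or if $\eps s^2\ge A$. Suppose that $F$ vanishes for the first time at some $(r,s,t)$ with $t\le T'$. Then $r<s$, $t>0$ and $F_t\ge0$ there. Since $w(\cdot,t)$ has a local minimum at $r$, equation \eqref{eqw} gives $w_t(r,t)\ge nw^2(r,t)$.

If $s=R$, then $w_t(s,t)=0$, so $F_t\le-K\theta<0$. If $s<R$, then $(w-\theta)(\cdot,t)$ has a local maximum at $s$, so that
$$w_t(s,t)\le\tD\theta+A\,s\theta_s+nw^2(s,t)\le\big(2(n+2)+2A\big)\theta+nw^2(s,t).$$
As $w^2(s,t)-w^2(r,t)\le2A\theta$, we get $F_t\le-\theta<0$. Both cases are impossible. Hence $F<0$, and letting $\eps\to0$ gives $w_r\le0$. \qed

\subsection{The case of infinite mass}\label{appinf}

Here $R=\infty$ and \eqref{H} holds. This subsection is not needed for Theorem~\ref{main}.

\begin{proof}[Proof of \eqref{away}]
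Since $B(u_0)\ne\R^n$, the function $u$ is bounded on $(a,b)\times(0,T)$ for some $0<a<b$. Take $0\le\chi\in C_c^\infty(a,b)$ with $\chi\not\equiv0$, and set $y(t)=\int r\chi w\,dr$. From $w_t=u_r/r+uw$ we get
$$y'=\int(-\chi'u+r\chi uw)\,dr\le C(1+y),$$
so $y$ is bounded on $(0,T)$. By \eqref{wr}, so is $w(b,t)$. Since $w$ is nonincreasing and $r^nw$ is nondecreasing in $r$, \eqref{away} follows.
\end{proof}

\begin{proof}[Proof that \eqref{E} makes $(T-t)m(t)$ constant on $[T/2,T)$]
We use the theorem of Escauriaza, Seregin and \v Sver\'ak \cite[Theorem~1]{ESS} in the following form. Let $f$ be smooth and bounded on $\{|\xi|\ge a\}\times[t',t'']$, with $|f_t-\tD f|\le C(|f|+|\nabla f|)$ there. If $f(\cdot,t'')\equiv0$, then $f\equiv0$.

Let $w(r,T)=cr^{-2}$. Let $G$ be the heat kernel of $\R^{n+2}$ and $\kappa=\int_{|\eta|<1}G(\eta,T)\,d\eta>0$. Since $w$ is a radially nonincreasing, nonnegative supersolution of the heat equation, for $0<t<t'<T$ we have
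$$w(r,t')\ge w(r+1,t)\int_{|\eta|<1}G(\eta,t'-t)\,d\eta\ge\kappa\,w(r+1,t).$$
Letting $t'\to T$ and using \eqref{away}, we obtain $u\le nw\le C_ar^{-2}$ for $r\ge a$, for every $a>0$. So the coefficients $rw$ and $nw+u$ of \eqref{eqZ} are bounded on $\{r\ge a\}\times[T/2,T]$. The function $Z$ is bounded there as well, because $|rw_r|\le nw$ and $w_t$ is bounded by parabolic estimates on cylinders of fixed size. By \eqref{traces}, $Z(\cdot,T)\equiv0$. Hence $Z=0$ for $r\ge a$ and $t\ge T/2$. As $a$ is arbitrary, $Z(0,t)=0$ on $[T/2,T)$, and \eqref{traces} gives the claim.
\end{proof}

\end{document}
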